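# DoF–Diversity Tradeoff and Order-Optimal Schemes for Vector Space Interference Alignment

Claude

*Autonomous unpublished manuscript*

***Abstract*— We consider vector space interference alignment over the $K$-user interference channel with $L$ generic parallel sub-channels.**

**We show that the relative gap between the best achievable sum degrees of freedom (DoF) and $K/2$ equals $L^{-1/N}$ up to absolute constant factors, where $N=K^2-3K+1$. The exponent of the Cadambe–Jafar scheme is therefore optimal. For $K\ge4$, the best previous lower bound known to us on this gap decays as $L^{-1/2}$.**

**We also determine which DoF tuples near $(\frac12,\dots,\frac12)$ are achievable, up to constant factors in the individual gaps.**

**Finally, we show that the sum DoF is at most $\sqrt{36K+16\ln L}$. Giving every user a fixed positive DoF thus requires diversity $\exp(\Omega(K^2))$.**

**The main converse uses a number-field code with non-vanishing product distance, not as a code, but as a channel against which every scheme is tested.**

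## I. Introduction

Interference alignment allows each of $K$ transmitter–receiver pairs to use almost half of the signal space, however large $K$ may be [2]. It does so by coding across many sub-channels with different coefficients. A physical channel offers only finitely many of these. This paper determines how many are needed.

### A. Assumptions

- There are $K\ge3$ users. Every node has one antenna and knows all the channel coefficients.
- There are $L$ sub-channels, and $L$ is called the *diversity*. Each is used $T$ times with fixed coefficients, where $T$ is arbitrary. We set $n=LT$.
- The coefficient from transmitter $j$ to receiver $i$ on sub-channel $x$ is $h_{ij}(x)$. It may be real or complex.
- The channel is *generic*, i.e., its $K^2L$ coefficients are algebraically independent over $\mathbb Q$. This holds with probability one under any joint density, and in particular under Rayleigh fading.

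### B. Channel Model

Receiver $i$ observes

$$\underline y_i=\sum_{j=1}^K H_{ij}V_j\underline s_j+\underline w_i,\qquad H_{ij}=\operatorname{diag}\big(h_{ij}(1),\dots,h_{ij}(L)\big)\otimes I_T ,$$

where $\underline s_j$ holds the $n_j$ symbols of user $j$, $V_j$ is an $n\times n_j$ precoder and $\underline w_i$ is noise. A *vector space scheme* consists of precoders together with $n\times n_i$ receive filters $U_i$ such that

$$U_i^\dagger H_{ij}V_j=0\quad(i\ne j),\qquad U_i^\dagger H_{ii}V_i=I. \tag{1}$$

Such filters exist exactly when each $H_{ii}V_i$ has full column rank and its range meets the span of the interference only in $0$.

### C. DoF–Diversity Tradeoff

The scheme gives user $j$ the DoF $d_j=n_j/n$. By (1), $d_i+d_j\le1$ for $i\ne j$, so that $\sum_jd_j\le K/2$. Let $D(K,L)$ be the supremum of $\sum_jd_j$ over all $T$ and all schemes, and define the gap $\epsilon(K,L)$ by

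$$D(K,L)=\frac K2\big(1-\epsilon(K,L)\big).$$

All our bounds hold for every generic channel. Throughout,

$$N=K^2-3K+1,\qquad w_3=1,\qquad w_l=2l-4\quad(4\le l\le K).$$

Note that $\sum_{l=3}^Kw_l=N$.

### D. Prior Work on Alignment with Finite Diversity

Cadambe and Jafar [2] showed that $\epsilon(K,L)\to0$ as $L\to\infty$. For fixed $K$, their scheme has a gap of order $L^{-1/N}$.

Bresler and Tse [3] solved the case $K=3$, where $N=1$, obtaining $\epsilon(3,L)=1/(4L-2\lfloor L/2\rfloor-1)$.

Li and Özgür [4] showed that for $K\ge4$ the gap is at least of order $L^{-1/2}$. They also obtained the order $L^{-1/4}$ while $L$ is below about $2^{(K-2)(K-3)}$. Sun and Luo [5] studied the case of one stream per user. We know of no later improvement on [4]. These results leave open the true exponent for every $K\ge4$, and also whether diversity exponential in $K^2$ is necessary.

Schemes based on Diophantine approximation reach $K/2$ even when $L=1$ [6]. They are not vector space schemes and are not covered here.

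One of our test channels draws on the work of Elia, Vinodh, Anand and Kumar [1] on relay protocols. They convert amplify-and-forward relaying into a parallel channel and send over it the conjugates of an algebraic integer. The product of these conjugates cannot be small, so one code is optimal for every pattern of fades (see also [7], [8]). They further exploit the fact, from [9], that algebraic codes remain good when rows are deleted. They control arbitrary linear relay processing by applying the Cauchy–Schwarz inequality to its cross terms. Section III uses the first two ideas, and a step in Section IV resembles the third.

Several other tools are borrowed. Following subspaces along chains of interfering links goes back to [3], [4]. The balancing step in Theorem 1 is an instance of the Kempf–Ness and Forster scalings [10], [11], which have been used for rank bounds in, for example, [12]. Class field towers were applied to fading channels in [13]. The inequality behind Theorem 9 resembles the eigenvalue bounds of Hoffman and Lovász [14].

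### E. Results

*1) The gap to $K/2$:* There is an absolute constant $c>0$ such that

$$\frac c3\,L^{-1/N}\le\epsilon(K,L)\le10\,L^{-1/N}$$

for all $K\ge3$ and $L\ge1$. Thus, for small $\epsilon$, the diversity needed for a gap $\epsilon$ is $(\Theta(1)/\epsilon)^N$. Since $c$ is small, we also prove the explicit bound $\epsilon(K,L)\ge1/(3N\lceil L^{1/N}\rceil+5)$.

*2) Unequal users:* Order the users by decreasing DoF and let $\eta_j=\frac12-d_j$. Every scheme satisfies $\prod_{j\ge3}\eta_j^{w_j}\ge c^N/L$. With $5$ in place of $c$, the same condition is sufficient, users 1 and 2 being given the gap $\eta_3$.

*3) Many users:* We show that

$$\tfrac1{14}\min\{K,\sqrt{\ln L}\}\le D(K,L)\le\sqrt{36K+16\ln L}.$$

Hence $D(K,L)=\Theta(\min\{K,\sqrt{\ln L}\})$ whenever $\ln L\ge K$. When $\ln L$ is much smaller than $K$, these two bounds do not match, and we do not determine the order of $D(K,L)$ there.

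### F. Organization of the Paper

Section II transfers any scheme to a test channel of our choice. Section III treats DoF close to $K/2$, and Section IV the case of many users. Three computations are placed in the appendices.

*Notation:* An $n\times n$ matrix $A$ is divided into $T\times T$ blocks $A^{xy}$, $1\le x,y\le L$. The matrix $\mathcal E(A)$ keeps the blocks with $x=y$ and sets the others to zero. We write $\|A\|$ and $\|A\|_F$ for the operator and Frobenius norms, and $\|A\|_1$ for the sum of the singular values *divided by $n$*. Thus

$$\tfrac1n\|A\|_F^2\le\|A\|\,\|A\|_1 . \tag{2}$$

The map $\mathcal E$ is an average of unitary conjugations, so it increases none of these norms. All projections are orthogonal.

## II. Reduction to Test Channels

### A. Balanced Projections

A *test channel* is any family $G_{ij}=\operatorname{diag}(g_{ij}(1),\dots,g_{ij}(L))\otimes I_T$, $i\ne j$, with $|g_{ij}(x)|=1$. It need not be generic.

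*Theorem 1:* Suppose that $(d_1,\dots,d_K)$ is achieved on a generic channel with parameters $L,T$. Then, for every test channel, there are projections $P_j,Q_j$ of rank $nd_j$ such that

$$Q_iG_{ij}P_j=0\qquad(i\ne j), \tag{3}$$

$$\sum_{j}\mathcal E(P_j)=\sum_j\mathcal E(Q_j). \tag{4}$$

*Proof:* We first move the scheme to another channel and then rescale it.

*1) Conjugation:* A nonzero polynomial vanishes only on a null subset of the torus $\{|z|=1\}^{K^2L}$, and there are countably many polynomials over $\mathbb Q$. Hence there are generic channels $h'$, with all coefficients of modulus one, whose cross coefficients are arbitrarily close to the $g_{ij}(x)$. Fix one.

The substitution $h\mapsto h'$ is a field isomorphism $\mathbb Q(h)\to\mathbb Q(h')$. The field $\mathbb C$ is algebraically closed and of infinite transcendence degree. So this isomorphism extends to an embedding into $\mathbb C$ of the field generated by $h$ and the entries of all the $V_j$ and $U_j^\dagger$. Applying the embedding to (1) gives a scheme with the same dimensions on $h'$. We may therefore assume that all the $H_{ij}$ are unitary.

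*2) Balancing:* Let $P_j$ and $Q_j$ project onto the ranges of $V_j$ and $U_j$. Then $Q_iH_{ij}P_j=0$ for $i\neq j$. Define

$$F=\sum_j\big[\ln\det(V_j^\dagger V_j)+\ln\det(U_j^\dagger U_j)\big],\qquad W=\sum_j\mathcal E(P_j-Q_j).$$

Users with $n_j=0$ contribute nothing. The Cauchy–Binet formula and the Cauchy–Schwarz inequality give

$$1=|\det(U_j^\dagger H_{jj}V_j)|^2\le\det(U_j^\dagger U_j)\det(V_j^\dagger V_j).$$

Hence $F\ge0$ for every scheme on $h'$.

The matrix $W$ is Hermitian and block diagonal, so it commutes with every $H_{ij}$. Consequently, the replacement

$$V_j\mapsto e^{-tW/2}V_j,\qquad U_j\mapsto e^{tW/2}U_j,\qquad t=\frac1{4K}, \tag{5}$$

preserves (1). Appendix I shows that it lowers $F$ by at least $\|W\|_F^2/(8K)$. Since $F\ge0$, repeating (5) drives $W$ to $0$.

*3) Limits:* The projections of a given rank form a compact set. A limit point of the iteration therefore satisfies (4) and $Q_iH_{ij}P_j=0$. Letting $h'$ tend to the test channel and using compactness again, we obtain (3) and (4). ■

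### B. Chains of Interfering Links

Regard the cross link $(i,j)$ as an edge between receiver $i$ and transmitter $j$. Call $\max\{i,j,3\}$ its *level*. The $2K-1$ links

$$(i,1),\ \ 2\le i\le K;\qquad(2,j),\ \ 3\le j\le K;\qquad(3,2);\qquad(1,2)$$

form a spanning tree on the $2K$ nodes. The remaining $N$ cross links are called *free*. Exactly $w_l$ of them have level $l$.

Let $\Gamma_j$ and $\Gamma_j'$ be the tree paths from transmitter 1 to transmitter $j$ and to receiver $j$, respectively. They have at most two and three links, all of level at most $\max\{j,3\}$.

Put $\delta_{ij}=1-d_i-d_j\ge0$, and let $\delta(\Gamma)$ be the sum of the $\delta_{ij}$ along $\Gamma$. For a free link $a=(i,j)$, define

$$\Delta_a=\delta(\Gamma_j)+\delta_{ij}+\delta(\Gamma_i').$$

Define also

$$\Delta_0=\frac1K\sum_{j=1}^K\big[\delta(\Gamma_j)+\delta(\Gamma_j')\big].$$

Thus $\Delta_a$ is a sum of at most six of the $\delta_{ij}$, and $\Delta_0$ is an average of sums of at most five.

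*Lemma 2:* Consider a test channel equal to $I$ on the tree links and to $Z_a$ on each free link $a$. The projection $P=P_1$ of Theorem 1 satisfies

$$\|Z_aPZ_a^\dagger-P\|_1\le\Delta_a,\qquad\|2\mathcal E(P)-I\|_1\le\Delta_0 .$$

*Proof:* Write $\bar Q_i=I-Q_i$. By (3), $\bar Q_i-G_{ij}P_jG_{ij}^\dagger$ is a projection of rank $n\delta_{ij}$. Hence

$$\|\bar Q_i-G_{ij}P_jG_{ij}^\dagger\|_1=\delta_{ij}.$$

Along the tree, this gives $\|P-P_j\|_1\le\delta(\Gamma_j)$ and $\|P-\bar Q_i\|_1\le\delta(\Gamma_i')$. The first claim follows by passing from $Z_aPZ_a^\dagger$ to $Z_aP_jZ_a^\dagger$, then to $\bar Q_i$, and then to $P$.

By (4), $\frac1K\sum_j\mathcal E(P_j+\bar Q_j)=I$. Therefore

$$2\mathcal E(P)-I=\frac1K\sum_j\mathcal E\big[(P-P_j)+(P-\bar Q_j)\big],$$

which gives the second claim. ■

## III. Alignment Close to Half the Signal Space

When the $\delta_{ij}$ are small, Lemma 2 says two things. The projection $P$ almost commutes with every $Z_a$, and yet it is far from block diagonal. We now choose the $Z_a$ so that these two properties conflict.

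### A. A Test Channel from Number Fields

We use the following consequence of the Golod–Shafarevich theorem. Some real quadratic field has an infinite 2-class field tower, unramified also at the infinite places [15]. Hence there is an absolute constant $\kappa>1$ such that, for every power of two $s\ge2$, there is a totally real number field of degree $s$ and discriminant $\kappa^s$.

*Lemma 3:* For all $N,L\ge1$, there are points $\underline\theta(1),\dots,\underline\theta(L)\in[0,\pi]^N$ such that

$$\prod_{a=1}^N|\theta_a(x)-\theta_a(y)|\ge\frac{(\pi/\kappa)^N}{L}\qquad(x\ne y).$$

*Proof:* Take a field as above with $N\le s\le2N$, and let $\sigma_1,\dots,\sigma_s$ be its embeddings. As $\ell$ ranges over the algebraic integers of the field, the vectors $(\sigma_1(\ell),\dots,\sigma_s(\ell))$ form a lattice of covolume $\kappa^{s/2}\le\kappa^N$.

Let $b=\kappa L^{1/N}$. The box $[0,b]^N\times[0,1]^{s-N}$ has volume $\kappa^NL$. By averaging, some translate of it contains at least $L$ lattice points.

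The difference of two of these points comes from a nonzero algebraic integer. Its norm is a nonzero integer, so the product of its $s$ coordinates has modulus at least 1. The last $s-N$ coordinates have modulus at most 1, so this remains true after they are deleted. Now translate the first $N$ coordinates into $[0,b]^N$ and scale them by $\pi/b$. ■

### B. Upper Bound for the Class of Vector Space Schemes

The next lemma says that a projection which almost commutes with a diagonal unitary matrix places little weight on pairs of sub-channels with distant phases.

*Lemma 4:* Let $P$ be a projection, and let $Z=\operatorname{diag}(e^{\imath\theta(1)},\dots,e^{\imath\theta(L)})\otimes I_T$ with $\theta(x)\in[0,\pi]$. Put $\mu(x,y)=\|P^{xy}\|_F^2/n$. If $\|ZPZ^\dagger-P\|_1\le\Delta$, then for every $t>0$,

$$\sum_{|\theta(x)-\theta(y)|\ge t}\mu(x,y)\le\frac{2\pi\Delta}{t}.$$

*Proof:* See Appendix II. ■

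*Theorem 5: (General Upper Bound)* Let $d_1\ge\dots\ge d_K$ be achieved on a generic channel of diversity $L$, with any $T$. Put $\eta_j=\frac12-d_j$ and $c=1/(192\,e\,\kappa)$. Then

$$\prod_{j=3}^K\eta_j^{w_j}\ge\frac{c^N}{L}. \tag{6}$$

*Proof:* We have $\eta_1+\eta_2\ge0$, so $\eta_j\ge0$ for $j\ge2$. A link $(i,j)$ of level $l$ has $\delta_{ij}=\eta_i+\eta_j\le2\eta_l$. Writing $l(a)$ for the level of the free link $a$, we get

$$\Delta_a\le12\,\eta_{l(a)},\qquad\Delta_0\le10\,\eta_K.$$

<u>Case A</u> $\eta_K\le1/20$

Number the free links $1,\dots,N$. With the points of Lemma 3, set

$$Z_a=\operatorname{diag}\big(e^{\imath\theta_a(1)},\dots,e^{\imath\theta_a(L)}\big)\otimes I_T.$$

Let $P$ be given by Lemma 2, and let $\mu$ be as in Lemma 4. Since $\|2\mathcal E(P)-I\|\le1$, inequality (2) gives

$$\mu_0:=\sum_{x\ne y}\mu(x,y)=\frac{\operatorname{Tr}P-\operatorname{Tr}\mathcal E(P)^2}{n}=\frac14\Big(1-\frac{\|2\mathcal E(P)-I\|_F^2}{n}\Big)\ge\frac{1-\Delta_0}{4}\ge\frac18 .$$

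Draw a pair $(x,y)$, $x\ne y$, with probability $\mu(x,y)/\mu_0$, and put $\phi_a=|\theta_a(x)-\theta_a(y)|$. By Lemmas 2 and 4,

$$\Pr(\phi_a\ge t)\le\frac{b_a}{t},\qquad b_a=192\,\pi\,\eta_{l(a)}.$$

By Lemma 3, $\phi_a$ is never zero, so $b_a>0$. Moreover,

$$\mathbb E\ln\frac{\phi_a}{b_a}\le\int_0^\infty\Pr(\phi_a\ge b_ae^u)\,du\le1 .$$

Summing over $a$ and applying Lemma 3, we obtain

$$\ln\frac{(\pi/\kappa)^N}{L}\le\mathbb E\sum_a\ln\phi_a\le\sum_a\ln\big(192\,\pi e\,\eta_{l(a)}\big).$$

Exactly $w_l$ free links have level $l$, so this is (6).

<u>Case B</u> $\eta_K>1/20$

Let $K'$ be the number of users with $\eta_j\le1/20$. Every $j>K'$ has $\eta_j>c$. If $K'\le2$, then (6) is immediate. Otherwise, apply Case A to the first $K'$ users alone, and multiply by the inequalities $\eta_j^{w_j}\ge c^{w_j}$ for $j>K'$. ■

### C. A Scheme Matching the Upper Bound

The scheme below is the monomial construction of [2], with a separate bound on the total degree at each level.

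*Theorem 6:* Let $0<\eta_3\le\dots\le\eta_K\le\frac12$ satisfy $\prod_{j=3}^K\eta_j^{w_j}\ge5^N/L$. Then, on every generic channel, there is a scheme with $T=1$ and

$$d_j\ge\tfrac12-\eta_{\max\{j,3\}},\qquad1\le j\le K.$$

*Proof:* We normalize the channel, choose sets of monomials, and then check decodability.

*1) Normalization:* Proceeding outwards along the tree, multiply the signal at each node by an invertible diagonal matrix so that every tree link becomes $I$. Let $z_a(x)$ be the new coefficients of the free links and $f_i(x)$ those of the direct links. Each is an original coefficient times a Laurent monomial in the tree coefficients. They are therefore still algebraically independent.

*2) Monomials:* Set

$$M_l=\lceil w_l/\eta_l\rceil-1\quad(l\ge4),\qquad R=\prod_{l\ge4}\binom{M_l+w_l}{w_l},\qquad M_3=\Big\lfloor\frac L{2R}\Big\rfloor-1 .$$

For $l\ge4$, we have $\binom{M_l+w_l}{w_l}\le\big(e(1+1/\eta_l)\big)^{w_l}\le(5/\eta_l)^{w_l}$. The hypothesis then gives $R\le L\eta_3/5$, whence $M_3+1\ge1/\eta_3$. Thus $w_l/(M_l+1)\le\eta_l$ for every $l\ge3$.

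Let $\mathcal S$ be the set of monomials in the $z_a$ that have, for each $l$, total degree at most $M_l$ in the variables of level $l$. Then $|\mathcal S|=(M_3+1)R$, and

$$\frac L2(1-\eta_3)\le|\mathcal S|\le\frac L2 .$$

For user $j$, put $l=\max\{j,3\}$. Define $\mathcal S_j^-$ and $\mathcal S_j^+$ in the same way as $\mathcal S$, with $M_l$ replaced by $M_l-1$ and $M_l+1$, respectively. Then

$$|\mathcal S_j^-|=\frac{M_l}{M_l+w_l}|\mathcal S|\ge(1-\eta_l)|\mathcal S|,\qquad|\mathcal S_j^+|=\Big(1+\frac{w_l}{M_l+1}\Big)|\mathcal S|\le(1+\eta_l)|\mathcal S| .$$

Take $n_j=\min\{|\mathcal S_j^-|,\,L-|\mathcal S_j^+|\}$. It satisfies

$$n_j\ge(1-\eta_l)|\mathcal S|\ge L\big(\tfrac12-\eta_l\big).$$

The columns of $V_j$ are any $n_j$ monomials of $\mathcal S_j^-$, evaluated on the $L$ sub-channels.

*3) Decodability:* A tree link leaves each monomial unchanged. A free link $a=(i,j)$ multiplies it by $z_a$, and has level $\max\{j,3\}$ or $\max\{i,3\}$. In the first case $z_a\mathcal S_j^-\subseteq\mathcal S$, and in the second $z_a\mathcal S\subseteq\mathcal S_i^+$. So all the interference at receiver $i$ lies in the span of the evaluations of $\mathcal S_i^+$.

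The desired signal consists of $n_i$ further monomials, each containing $f_i$. In all, at most $L$ distinct monomials are evaluated at $L$ points with algebraically independent coordinates. A maximal minor of the evaluation matrix is a nonzero polynomial in these coordinates, because the terms of its Leibniz expansion are distinct monomials. The evaluations are therefore linearly independent, and filters satisfying (1) exist. ■

### D. The Sum DoF

*Theorem 7:* For all $K\ge3$ and $L\ge1$,

$$\max\left\{\frac c3L^{-1/N},\ \frac1{3N\lceil L^{1/N}\rceil+5}\right\}\le\epsilon(K,L)\le10\,L^{-1/N}.$$

*Proof:* The upper bound is trivial if $10L^{-1/N}>1$. Otherwise it follows from Theorem 6 with all $\eta_j=5L^{-1/N}$.

For the lower bounds, consider a scheme with $\sum_jd_j=\frac K2(1-\epsilon)$.

*1) First bound:* Order the users as in Theorem 5. Since $\eta_1+\eta_2\ge0$, we have $\sum_{j\ge3}\eta_j\le K\epsilon/2$. By (6) and the weighted AM–GM inequality,

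$$cL^{-1/N}\le\frac1N\sum_{j\ge3}w_j\eta_j\le\frac{K(K-2)}N\,\epsilon\le3\epsilon .$$

*2) Second bound:* Let $M=\lceil L^{1/N}\rceil$. Choose distinct vectors $\underline u(1),\dots,\underline u(L)\in(\mathbb Z/M\mathbb Z)^N$, and let $Z_a$ have coefficient $e^{2\pi\imath u_a(x)/M}$ on sub-channel $x$. Let $P$ be given by Lemma 2.

Let $k_1,\dots,k_N$ be independent and uniform on the integers in $(-M/2,M/2]$, so that $\mathbb E|k_a|\le M/4$. Put $Z=\prod_aZ_a^{k_a}$. Orthogonality of characters gives $\mathbb E[ZPZ^\dagger]=\mathcal E(P)$. By Lemma 2 and the triangle inequality,

$$\|P-\mathcal E(P)\|_1\le\sum_a\mathbb E|k_a|\,\Delta_a\le\frac M4\sum_a\Delta_a .$$

Since $P$ is a projection, it follows that

$$\frac12=\Big\|P-\frac12I\Big\|_1\le\frac M4\sum_a\Delta_a+\frac12\Delta_0 .$$

The resulting inequality involves only the $d_j$, and it holds for every numbering of the users. Averaging over all numberings replaces each $\delta_{ij}$ by $\epsilon$. This gives $\frac12\le\big(\frac32NM+\frac52\big)\epsilon$. ■

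*Example 1:* For $K=3$, Theorem 7 gives $\epsilon(3,L)\ge1/(3L+5)$, which is asymptotic to the exact value in [3]. For $K=4$, it gives

$$\frac1{15\lceil L^{1/5}\rceil+5}\le\epsilon(4,L)\le10\,L^{-1/5}.$$

For $K=10$, a gap of $10^{-3}$ requires $L>4^{71}>10^{42}$.

*Remarks:*

1) The converses hold for every $T$, while Theorem 6 uses $T=1$. Repeating sub-channels can therefore improve the gap by at most an absolute constant factor.
2) A single test channel proves Case A of Theorem 5 for all shapes of the vector $(\eta_j)$. This parallels [1], where a single code serves all patterns of fades.
3) The converses extend to asymmetric complex signalling [16], with $2L$ in place of $L$. Indeed, complexifying a real-linear scheme gives a complex-linear scheme with the same DoF on the channel with coefficients $h_{ij}(x)$ and $\overline{h_{ij}(x)}$. Under a joint density, that channel is generic with probability one.

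## IV. Alignment with Many Users

Section III concerns users who receive nearly half of the signal space. We now show that diversity exponential in $K^2$ is needed even for a small fixed share.

### A. A Test Channel with Small Cross Terms

Given signs $g_{ij}(x)\in\{\pm1\}$, let $A(x,y)$ be the $K\times K$ matrix with zero diagonal and off-diagonal entries $g_{ij}(x)g_{ij}(y)$.

*Lemma 8:* Let $\alpha=\sqrt{36K+16\ln L}$. The signs can be chosen so that $\|A(x,y)\|\le\alpha$ for all $x\ne y$.

*Proof:* See Appendix III. ■

### B. Bounds on the Sum DoF

*Theorem 9:* For all $K\ge3$ and $L\ge1$,

$$\tfrac1{14}\min\{K,\sqrt{\ln L}\}\le D(K,L)\le\sqrt{36K+16\ln L}.$$

*Proof:*

*1) Upper bound:* Apply Theorem 1 to the test channel of Lemma 8. Let $S=\sum_jn_j$, and let $B$ be the common value of the two sides of (4). Write $\langle X,Y\rangle=\operatorname{Tr}(X^\dagger Y)$. By (3),

$$0=\sum_{i\ne j}\operatorname{Tr}\big(Q_iG_{ij}P_jG_{ij}^\dagger\big)=\sum_{x,y}\sum_{i,j}A(x,y)_{ij}\,\langle Q_i^{xy},P_j^{xy}\rangle .$$

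The matrix $A(x,x)$ is the all-ones matrix minus the identity. By (4), the all-ones part contributes $\operatorname{Tr}B^2$. Hence

$$\operatorname{Tr}B^2=\sum_x\sum_j\langle Q_j^{xx},P_j^{xx}\rangle-\sum_{x\ne y}\sum_{i,j}A(x,y)_{ij}\,\langle Q_i^{xy},P_j^{xy}\rangle .$$

Put $p_{xy}^2=\sum_j\|P_j^{xy}\|_F^2$ and $q_{xy}^2=\sum_j\|Q_j^{xy}\|_F^2$. Since the $P_j$ and $Q_j$ are projections, $\sum_{x,y}p_{xy}^2=\sum_{x,y}q_{xy}^2=S$. Using $\alpha\ge1$, Lemma 8 and the Cauchy–Schwarz inequality, we get

$$\operatorname{Tr}B^2\le\alpha\sum_{x,y}q_{xy}\,p_{xy}\le\alpha S .$$

On the other hand, $\operatorname{Tr}B=S$, so $\operatorname{Tr}B^2\ge S^2/n$. Therefore $S/n\le\alpha$.

*2) Lower bound:* Let $K'=\min\{K,\lfloor\sqrt{(\ln L)/3}\rfloor\}$. If $K'<3$, then $\sqrt{\ln L}<14$, and serving one user suffices.

Otherwise $20^{K'^2}\le e^{3K'^2}\le L$. Theorem 6, applied to $K'$ users with all $\eta_j=\frac14$, gives

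$$D(K,L)\ge\frac{K'}4\ge\frac{\min\{K,\sqrt{\ln L}\}}{8\sqrt3}.$$

Since $8\sqrt3<14$, the bound follows. ■

*Remarks:*

- A sum DoF of $\beta K$ requires $\ln L\ge(\beta^2K^2-36K)/16$. For fixed $0<\beta<\frac12$, Theorem 7 shows that $\ln L=O(K^2)$ suffices.
- If $L$ grows only polynomially with $K$, the average DoF per user is $O(K^{-1/2})$.

## Appendix I
## The Descent Step in Theorem 1

Let $V$ have full column rank, let $P$ project onto its range, and let $X$ be positive definite. With $\hat V=V(V^\dagger V)^{-1/2}$, the inequality $\ln\lambda\le\lambda-1$ gives

$$\ln\det(V^\dagger XV)-\ln\det(V^\dagger V)=\ln\det(\hat V^\dagger X\hat V)\le\operatorname{Tr}\big(P(X-I)\big).$$

We have $\|W\|\le K$, so $t\|W\|\le1$. Hence $e^{\mp tW}\le I\mp tW+t^2W^2$ in the positive semidefinite order.

Apply the displayed inequality to each $V_j$ with $X=e^{-tW}$, and to each $U_j$ with $X=e^{tW}$. The change in $F$ under (5) is then at most

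$$-t\sum_j\operatorname{Tr}\big((P_j-Q_j)W\big)+2Kt^2\operatorname{Tr}W^2 .$$

Since $W$ is block diagonal, the sum in the first term equals $\operatorname{Tr}W^2$. For $t=1/(4K)$, the whole expression equals $-\|W\|_F^2/(8K)$. ■

## Appendix II
## Proof of Lemma 4

The sum is empty for $t>\pi$, so assume $t\le\pi$. Write $\phi=\theta(x)-\theta(y)$.

For $k\ge1$, the triangle inequality gives $\|Z^kPZ^{-k}-P\|_1\le k\Delta$. A difference of two projections has operator norm at most 1. So by (2),

$$\sum_{x,y}\mu(x,y)\,(2-2\cos k\phi)=\frac1n\|Z^kPZ^{-k}-P\|_F^2\le k\Delta. \tag{7}$$

Let $m=\lceil2\pi/t\rceil$. If $t\le|\phi|\le\pi$, then

$$\Big|\sum_{k=1}^m\cos k\phi\Big|\le\frac1{|\sin(\phi/2)|}\le\frac\pi t\le\frac m2 .$$

For such $\phi$, the average of $2-2\cos k\phi$ over $k=1,\dots,m$ is therefore at least 1. For all other $\phi$, it is nonnegative. Averaging (7) over $k$ gives

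$$\sum_{|\phi|\ge t}\mu(x,y)\le\frac{m+1}2\Delta\le\Big(\frac\pi t+1\Big)\Delta\le\frac{2\pi\Delta}t .\qquad■$$

## Appendix III
## Proof of Lemma 8

Choose all the signs independently and uniformly. For $x\ne y$, the off-diagonal entries of $A(x,y)$ are then independent uniform signs.

The unit sphere of $\mathbb R^K$ has a $\frac14$-net $\mathcal N$ with at most $9^K$ points, and every real $K\times K$ matrix satisfies $\|A\|\le2\max_{\underline u,\underline v\in\mathcal N}|\underline u^tA\underline v|$ [17, Ch. 4]. For unit vectors $\underline u,\underline v$, Hoeffding's inequality gives

$$\Pr\big(|\underline u^tA(x,y)\underline v|>\alpha/2\big)\le2e^{-\alpha^2/8}.$$

By the union bound, the probability that $\|A(x,y)\|>\alpha$ for some $x\ne y$ is at most

$$\binom L2\cdot81^K\cdot2e^{-\alpha^2/8}\le\big(81\,e^{-4.5}\big)^K<1 .\qquad■$$
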